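\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\dist}{\operatorname{dist}}

\title{Presburger arithmetic with a holonomic predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be an increasing holonomic sequence of natural numbers of at most exponential growth, and let $U$ be its set of values. We show that the first-order theory of $(\N,+,U)$ is undecidable unless $u$ satisfies a linear recurrence with constant coefficients. In particular, Presburger arithmetic with a predicate for the Catalan numbers is undecidable. By a theorem of Sem\"enov, the powers of two and the factorials each give a decidable theory, so neither the exception nor the growth bound can be removed.
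\end{abstract}

\maketitle

\section{Introduction}

Let $u=(u_n)_{n\in\N}$ be a sequence of integers. We say $u$ is \textbf{holonomic} (or P-recursive) if there are $p_0,\dots,p_r\in\Z[x]$, not all zero, such that
\[
p_0(n)u_n+p_1(n)u_{n+1}+\dots+p_r(n)u_{n+r}=0
\]
for all large $n$. It is a \textbf{linear recurrence sequence} if the $p_i$ can be taken constant, or equivalently if $\sum u_nz^n$ is rational. It is \textbf{exponentially bounded} if $|u_n|\leq C^{n+1}$ for some $C$. Many counting sequences of combinatorics are holonomic and exponentially bounded, but are not linear recurrence sequences. Examples are the Catalan, Motzkin, Schr\"oder and Ap\'ery numbers and the central binomial coefficients; see Stanley \cite{Stanley} and Flajolet and Sedgewick \cite{FS}.

It is an old problem to determine for which $U\subseteq\N$ the first-order theory $\FO(\N,+,U)$ is decidable; see the survey of B\`es \cite{Bes}. Karimov, Nieuwveld and Ouaknine \cite[Problem 1 and Section 1.4]{KNO} recently posed this problem for value sets of integer sequences, and studied it for linear recurrence sequences. Here we solve it for all other increasing, exponentially bounded holonomic sequences.

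\begin{thmA}
Let $u$ be an eventually strictly increasing sequence of natural numbers that is holonomic and exponentially bounded, and let $U=\{u_n:n\in\N\}$. If $u$ is not a linear recurrence sequence, then $\FO(\N,+,U)$ is undecidable.
\end{thmA}

\noindent Theorem A applies to each of the five sequences named above. As far as we know, the problem was open for every sequence it covers. Let us explain why earlier results do not apply. For $A=\sum a_iS^i\in\Q[S]$, write $Au$ for the sequence $n\mapsto\sum a_iu_{n+i}$. An increasing sequence $u$ is \textbf{sparse} if for every $A\in\Z[S]$ the sequence $Au$ is zero, eventually negative or eventually positive, and in the last case there is $h\in\N$ with $(Au)_{n+h}>u_n$ for all $n$. The main source of decidable examples is the following theorem of Sem\"enov; see also Point \cite{Point} and Lambotte and Point \cite{LP}.

\begin{fact}[{\cite{Semenov}}]\label{fact:semenov}
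Suppose that $u$ is sparse and eventually periodic modulo every positive integer, and that both properties hold effectively. Then $\FO(\N,+,U)$ is decidable.
\end{fact}

\noindent Fact \ref{fact:semenov} covers $2^n$, the Fibonacci numbers and $n!$. Thus Theorem A fails if we drop the growth bound or allow linear recurrence sequences. The Catalan numbers $C_n$ are not sparse, because
\begin{equation}\label{eq:catalan}
4C_n-C_{n+1}=\frac{6\,C_n}{n+2}.
\end{equation}
In the other direction, B\"uchi \cite{Buechi} proved undecidability when $u$ is a polynomial of degree at least two. Hieronymi and Schulz \cite{HS} showed that $\FO(\N,+,2^\N,3^\N)$ is undecidable, by using nested intervals to realize arbitrary finite patterns and coding computations in these patterns. Their method was developed further in \cite{KNO}. That paper proves undecidability for $2^n+3^n$ and for non-degenerate linear recurrence sequences with exactly two dominant roots, both simple.\newline

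\noindent We use monotonicity only to recover the order of the indices from $U$. Let $\mathcal M_u$ be the two-sorted structure with an \textbf{index sort} $(\N,<)$, a \textbf{value sort} $(\Z,<,+)$, and the function $u$ from the first sort to the second. There is no addition on the index sort. If $u$ is strictly increasing, then $(\N,+,U)$ interprets $\mathcal M_u$, with $(U,<)$ as the index sort. Discarding finitely many terms of $u$ affects neither the hypotheses nor the conclusion of Theorem A. So it suffices to prove the following.

\begin{thmB}
Let $u$ be an exponentially bounded holonomic sequence of integers that is not a linear recurrence sequence. Then $\FO(\mathcal M_u)$ is undecidable.
\end{thmB}

\noindent We outline the proof for the Catalan numbers. By \eqref{eq:catalan} we can compare $C_q/(q+2)$ with $C_p$. If $p$ is close to $4^J$, these numbers are nearly equal when $q=p+J$. So translation by $J$ is definable on a window of indices around $4^J$. We use it to form linear combinations of terms in which the main parts cancel. After rescaling, their values at the $e$-th index of the window are approximately
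\[
4^e,\qquad e\,4^e,\qquad J\,4^e.
\]
By comparing shifts of these three sequences, we can test whether $J4^{-i}$ is close to an integer $e$. This lets us read the leading digits of $J$, which form an arbitrary word.

To check that this word describes a computation, we must compare digits that are $K$ places apart, where $K$ is the length of a configuration. Those digits are read in distant parts of the window, and we have no definable map between these parts. However, $J4^{-i}$ and $J4^{-i}+J4^{-i-K}$ are read in the same part, and their fractional parts differ by that of $J4^{-i-K}$. This yields a copy of the word shifted by $K$, which is enough to code the halting problem.

Sections \ref{sec:window} and \ref{sec:periodic} carry out this argument whenever the asymptotic behavior of $u$ involves no irrational rotation. The remaining case is treated in Section \ref{sec:aperiodic}, by a higher-dimensional form of the nested interval argument of \cite{HS}.

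\subsection*{Notation} The set $\N$ contains $0$. We write $\|x\|$ for the distance from $x\in\R$ to $\Z$, and $(z)_j$ for $z(z-1)\cdots(z-j+1)$. A rational-valued function of indices is \textbf{definable} if a positive integer multiple of it is a definable function into the value sort. If $v$ is a definable sequence and $A\in\Q[S]$, then $Av$ is definable. Every index is definable, so we may always discard finitely many indices.

\section{Asymptotic expansions}\label{sec:asymptotics}

For the rest of the paper, \emph{fix $u$ as in Theorem B}. In this section we replace $u$ by a definable sequence with a convenient asymptotic expansion.

A \textbf{log-series} is a formal sum $g=\sum_s x^s\pi_s(\log x)$, where $s$ ranges over the negative elements of $\frac1\nu\Z$ for some $\nu\in\N_{>0}$, and the $\pi_s$ are complex polynomials of bounded degree. Its \textbf{exponents} are the $s$ with $\pi_s\neq0$. The \textbf{order} of $g\neq0$ is the pair $(\alpha,\deg\pi_\alpha)$, where $\alpha$ is the largest exponent. We compare orders lexicographically. Given $\rho>0$, a finite subset $\Omega$ of the unit circle and log-series $g_\omega$, we write
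\begin{equation}\label{eq:expansion}
v_n\sim\sum_{\omega\in\Omega}(\rho\omega)^ng_\omega(n)
\end{equation}
if for every $N$, keeping only the terms with $s>-N$ leaves an error $O(\rho^nn^{1-N})$.

The series $f=\sum u_nz^n$ is a $G$-function. So the theorem of Andr\'e, Chudnovsky and Katz gives the following; see also Garoufalidis \cite[Section 2]{Garoufalidis}.

\begin{fact}[{see \cite[Section 3]{Andre} and \cite[Section 4.1]{FR}}]\label{fact:ack}
There is a finite set $Z$ of algebraic numbers such that $f$ continues analytically along every path avoiding $Z$. Near a nonzero $z_0\in Z$, each branch of $f$ is a finite sum of terms
\[
(1-z/z_0)^s\log^i(1-z/z_0)\,h(z),
\]
where $h$ is holomorphic at $z_0$ and $(s,i)$ lies in a fixed finite subset of $\Q\times\N$.
\end{fact}

\begin{lem}\label{lem:expansion}
There is a definable integer sequence $v$ with an expansion \eqref{eq:expansion} such that $\rho>1$, the set $\Omega$ is nonempty, each $\rho\omega$ is algebraic, and each $g_\omega$ is nonzero.
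\end{lem}

\begin{proof}
Choose a nonzero $Q\in\Z[z]$ that vanishes on $Z\setminus\{0\}$ to such high order that the local expansions of $Qf$ only involve $s>0$. Write $Qf=\sum v_nz^n$. Then $v$ is definable. By the P\'olya--Carlson theorem \cite{Carlson}, a power series with integer coefficients that converges in the open unit disc is rational or has the unit circle as a natural boundary. Neither holds for $Qf$. Hence its radius of convergence is $1/\rho$ for some $\rho>1$.

Let $\Omega$ be the set of $\omega$ on the unit circle such that $Qf$ is singular at $1/(\rho\omega)$. Singularity analysis \cite[Sections VI.2--VI.5]{FS} gives \eqref{eq:expansion}. A term $(1-\rho\omega z)^s\log^i(1-\rho\omega z)$ contributes to $g_\omega$ a log-series of order $(-s-1,i)$ if $s\notin\N$, and of order $(-s-1,i-1)$ if $s\in\N$ and $i\geq1$. At least one such term occurs, and different terms give different orders. Thus $g_\omega\neq0$.
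\end{proof}

\noindent Since $v$ is real, $\Omega$ is closed under complex conjugation and $g_{\overline\omega}=\overline{g_\omega}$. Let $\partial=d/dx$ act termwise on log-series. By Taylor's formula, for $A\in\Q[S]$ we have
\begin{equation}\label{eq:operator}
(Av)_n\sim\sum_{\omega\in\Omega}(\rho\omega)^n\big(A(\rho\omega\exp\partial)\,g_\omega\big)(n).
\end{equation}
The next lemma shows that we have much freedom in choosing these differential operators.

\begin{lem}\label{lem:operators}
Let $\Lambda$ be a finite set of nonzero algebraic numbers and let $N\in\N$. For $\lambda\in\Lambda$, let $f_\lambda\in\Q[z]$ depend only on the minimal polynomial of $\lambda$. Then there is $A\in\Q[S]$ such that $A(\lambda\exp z)\equiv f_\lambda(z)\pmod{z^N}$ for all $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
Let $\chi$ be the minimal polynomial of $\lambda$. Since $\chi(\lambda\exp z)$ has a simple zero at $0$, the substitution $S\mapsto\lambda\exp z$ embeds $\Q[S]/(\chi^N)$ into $\Q(\lambda)[z]/(z^N)$. The dimensions over $\Q$ agree, so this map is onto. A solution for $\lambda$ is also a solution for its conjugates, because $f_\lambda$ has rational coefficients. Now apply the Chinese remainder theorem.
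\end{proof}

\noindent Fix $v$ as in Lemma \ref{lem:expansion}. We say that we are in the \textbf{periodic case} if every element of $\Omega$ is a root of unity, and in the \textbf{aperiodic case} otherwise.

\section{Undecidability in the aperiodic case}\label{sec:aperiodic}

Throughout this section, \emph{assume that $\omega_0\in\Omega$ is not a root of unity}. We show that all finite binary relations are uniformly definable in $\mathcal M_u$.

\subsection{A rotation}
Let $\Omega_0$ be the set of $\omega\in\Omega$ such that $\rho\omega$ is an algebraic conjugate of $\rho\omega_0$. The following fact is known (compare Ferguson \cite{Ferguson}), and we recall the proof.

\begin{lem}
No element of $\Omega_0$ is a root of unity.
\end{lem}

\begin{proof}
Suppose that $\omega\in\Omega_0$ and $\omega^r=1$ with $r\geq1$. Put $a=\rho^r$ and $b=(\rho\omega_0)^r$. Then $a,b,\overline b$ are conjugate and $a^2=b\overline b$. Let $L(x)$ be the vector of logarithms of the absolute values of $x$ at all places of a Galois number field containing $a$. The vectors $L(a),L(b),L(\overline b)$ are permutations of each other, so they have the same Euclidean length. Since $2L(a)=L(b)+L(\overline b)$, they are equal. By Kronecker's theorem $b/a=\omega_0^r$ is a root of unity, a contradiction.
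\end{proof}

\noindent Let $(\alpha,\beta)$ be the largest order of a $g_\omega$ with $\omega\in\Omega_0$, and let $\Omega_1\subseteq\Omega_0$ be the set where it is attained. Apply Lemma \ref{lem:operators} with $N>-\alpha$, prescribing $1$ on $\rho\Omega_0$ and $0$ on the rest of $\rho\Omega$. By \eqref{eq:operator} we get a definable sequence $w$ with
\[
w_n=\rho^nn^\alpha(\log n)^\beta\Big(\sum_{\omega\in\Omega_1}\gamma_\omega\omega^n+o(1)\Big),\qquad \gamma_{\overline\omega}=\overline{\gamma_\omega}\neq0.
\]
Let $\theta=(\omega)_{\omega\in\Omega_1}$, and let $\T$ be the closure of $\theta^\Z$ in $(S^1)^{\Omega_1}$, with the flat metric. It is a compact Lie group of dimension $k\geq1$. For $A\in\R[S]$ and $x\in\T$, put $F_A(x)=\sum_{\omega}\gamma_\omega A(\rho\omega)x_\omega$. Then
\begin{equation}\label{eq:Aw}
(Aw)_n=\rho^nn^\alpha(\log n)^\beta\big(F_A(\theta^n)+o(1)\big).
\end{equation}
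By interpolation, the $F_A$ are exactly the real linear combinations of the functions $\operatorname{Re}x_\omega$ and $\operatorname{Im}x_\omega$. Those with $A\in\Q[S]$ are dense among them.

The functions $\operatorname{Im}x_\omega$ vanish at $1\in\T$, and $k$ of them have independent differentials there. Perturbing these, we find $A_1,\dots,A_k\in\Q[S]$ such that $\Phi=(F_{A_1},\dots,F_{A_k})$ has a zero $x^*$ at which its differential is invertible. Let $|\cdot|$ denote the maximum norm. Choose $C>0$ and a neighborhood $V$ of $x^*$ on which $\dist(x,x^*)\leq C|\Phi(x)|$. The group $\T$ lies on a sphere about the origin, so a narrow polyhedral cone around $x^*$ meets $\T$ inside $V$. Hence there is a finite set $\mathcal B\subseteq\Q[S]$ such that $F_B(x^*)>0$ for all $B\in\mathcal B$, while every $x\notin V$ satisfies $F_B(x)<0$ for some $B\in\mathcal B$.

For $m\in\N$ and $x\in\T$, set
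\[
c_m=x^*\theta^{-m},\qquad r_m=2C\rho^{-m},\qquad \psi_x(m)=\rho^m|\Phi(x\theta^m)|,
\]
and let $D_m$ be the closed ball with center $c_m$ and radius $r_m$. For all large $m$:
\begin{enumerate}
\item[(i)] if $x\in D_m$, then $F_B(x\theta^m)>0$ for all $B\in\mathcal B$;
\item[(ii)] if $x\notin D_m$, then $\psi_x(m)>2$ or $F_B(x\theta^m)<0$ for some $B\in\mathcal B$.
\end{enumerate}

\subsection{Prescribing the visits}
The next lemma is an analogue of \cite[Lemmas 2.1, 2.2 and 3.4]{HS} for a torus of arbitrary dimension. It prescribes the values of $\psi_x$ at consecutive visits of $x$ to the balls $D_m$.

\begin{lem}\label{lem:visits}
Let $I_1,\dots,I_N\subseteq(0,1)$ be nonempty open intervals. Then there are $x\in\T$ and $m_1<\dots<m_N$, with $m_1$ as large as we wish, such that
\begin{enumerate}
\item $\{m\in[m_1,m_N]:x\in D_m\}=\{m_1,\dots,m_N\}$,
\item $\psi_x(m_i)\in I_i$ for all $i$.
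\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_{m,i}$ be the set of $x$ in the interior of $D_m$ with $\psi_x(m)\in I_i$. Since $\Phi$ is a local diffeomorphism at $x^*$, there is $\varepsilon>0$ such that $Z_{m,i}$ contains a ball of radius $\varepsilon r_m$ for all $i$ and all large $m$. It suffices to show that for large $m$ there is $m'>m$ such that $D_{m'}\subseteq Z_{m,i}$ and $D_{m'}$ is disjoint from $D_l$ for $m<l<m'$. Indeed, we can then choose $m_2,\dots,m_N$ in turn and take any $x\in Z_{m_N,N}$.

Put $\Gamma=4/(1-\rho^{-1})$. We first find $y\in Z_{m,i}$ such that
\begin{equation}\label{eq:far}
\dist(y,c_l)>\Gamma r_l\quad\text{for all }l>m.
\end{equation}
Choose $s_0$ with $\sum_{s>s_0}(\Gamma\rho^{-s})^k<\varepsilon^k$. Comparing volumes, we find $y\in Z_{m,i}$ satisfying the inequality for all $l>m+s_0$. For $1\leq s\leq s_0$, the number $\dist(c_m,c_{m+s})=\dist(1,\theta^s)$ is positive and independent of $m$. So the remaining inequalities hold when $m$ is large.

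Choose $\delta>0$ such that the closed ball of radius $3\delta$ about $y$ lies in $Z_{m,i}$. By density there is $l_0>m$ with $\dist(y,c_{l_0})<\delta$. If $D_{l_0}$ meets some $D_{l_1}$ with $m<l_1<l_0$, pass to $l_1$, and repeat. This process stops at some $m'>m$ such that $D_{m'}$ is disjoint from $D_l$ for $m<l<m'$. The radii grow at least geometrically along the chain, so $\dist(c_{l_0},c_{m'})\leq\Gamma r_{m'}/2$. By \eqref{eq:far},
\[
\dist(y,c_{m'})<\delta+\tfrac12\dist(y,c_{m'}).
\]
Thus $\dist(y,c_{m'})<2\delta$, and \eqref{eq:far} gives $r_{m'}<\delta$. Hence $D_{m'}\subseteq Z_{m,i}$.
\end{proof}

\subsection{Coding finite relations}
As in \cite{KNO}, we store information by comparing the order of indices with the order of values.

\begin{proof}[Proof of Theorem B in the aperiodic case]
Let $\Psi(n)=\max_i|(A_iw)_n|$. For indices $n',n''$ and a value $T$, consider the uniformly definable set
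\[
H=\{n\in[n',n'']:\Psi(n)<T\text{ and }(Bw)_n>0\text{ for all }B\in\mathcal B\}.
\]
Given $I_1,\dots,I_N$, take $x$ and $m_1,\dots,m_N$ from Lemma \ref{lem:visits}. Let $n_0\to\infty$ along a sequence with $\theta^{n_0}\to x$. Put $n'=n_0+m_1$, $n''=n_0+m_N$ and $T=\lfloor\rho^{n_0}n_0^\alpha(\log n_0)^\beta\rfloor$. By \eqref{eq:Aw}, we have $(Aw)_{n_0+m}/T\to\rho^mF_A(x\theta^m)$ for all $A$ and $m$. So by (i) and (ii), eventually
\[
H=\{n_0+m_1,\dots,n_0+m_N\}\quad\text{and}\quad\Psi(n_0+m_i)/T\in I_i\text{ for all }i.
\]

Now let $E$ be a binary relation on $\{1,\dots,a\}$. Fix disjoint open intervals $L_1<L_1'<\dots<L_a<L_a'<L^*$ in $(0,1)$. Let $I_1,\dots,I_N$ be the list $L_1,\dots,L_a$, followed by one triple $L^*,L_i',L_j'$ for each $(i,j)\in E$. Call the first $a$ elements of the resulting set $H$ vertices, and those corresponding to $L^*$ separators. Each of these two sets is definable with one more parameter. Say that $h\in H$ names the vertex with the largest value of $\Psi$ below $\Psi(h)$. Then $(i,j)\in E$ if and only if the two elements of $H$ following some separator name the $i$-th and the $j$-th vertex.

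Thus fixed formulas define, with suitable parameters, a copy of every finite binary relation. For a sentence $\varphi$ about one binary relation, let $\varphi^*$ say that every nonempty structure defined by these formulas satisfies $\varphi$. Then $\varphi^*$ is true in $\mathcal M_u$ if $\varphi$ is valid, and false if $\varphi$ fails in a finite structure. By Trakhtenbrot's theorem \cite{Trakhtenbrot} (see also \cite{BGG}), no computable set separates these two classes of sentences.
\end{proof}

\section{Three sequences on a window}\label{sec:window}

From now on, \emph{assume that we are in the periodic case}. We first remove the oscillation from the leading term.

\begin{lem}\label{lem:normal}
The structure $\mathcal M_u$ interprets $\mathcal M_{v'}$ for an integer sequence $v'$ with
\[
v'_n\sim\lambda^n\sum_{\omega^d=1}\omega^ng_\omega(n),
\]
where $\lambda>1$ is algebraic, $d\geq1$, the log-series $g_1$ has leading term $\phi(x)=\gamma x^\alpha(\log x)^\beta$ with $\gamma>0$ and $\alpha<0$, and every other $g_\omega$ is zero or has smaller order.
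\end{lem}

\begin{proof}
Let $(\alpha,\beta)$ be the largest order in \eqref{eq:expansion}. Then $v_n=\rho^nn^\alpha(\log n)^\beta(\gamma(n)+o(1))$ for a nonzero real periodic sequence $\gamma(n)$. Let $d_0$ be its least period. The vectors $(\rho^i\gamma(c+i))_{0\leq i<d_0}$, for $0\leq c<d_0$, span distinct rays. The direction of $(v_n,\dots,v_{n+d_0-1})$ tends to the $c$-th ray along $n\equiv c\pmod{d_0}$. Distinct rays can be separated by rational linear inequalities, so each residue class modulo $d_0$ is definable.

Choose $c$ with $\gamma(c)\neq0$, and let $v'_n=\pm v_{c+d_0n}$ with the sign of $\gamma(c)$. Put $\lambda=\rho^{d_0}$ and re-expand \eqref{eq:expansion} in $n$. Every $\omega$ of largest order satisfies $\omega^{d_0}=1$, so the new expansion has the stated form.
\end{proof}

\noindent We now work in $\mathcal M_{v'}$ and use the notation of Lemma \ref{lem:normal}. The rest of this section proves the following lemma. It is the only information about $v'$ that we need afterwards.

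\begin{lem}\label{lem:window}
Let $\varepsilon>0$. There are a definable set $\mathcal C$ of indices, a function $J:\mathcal C\to\N$, definable sequences $b$ and $\mu$, and a definable function $\ell$ of two indices, with the following properties.
\begin{enumerate}
\item The maps $p_0\mapsto p_0\pm J(p_0)$ are definable, $J(p_0)\to\infty$ as $p_0\to\infty$, and $J$ takes every large value congruent to $1$ modulo $d$.
\item For $p_0\in\mathcal C$ and $J=J(p_0)$ there is $\sigma>0$ such that, for integers $e$,
\begin{align*}
b(p_0+e)&=\sigma\lambda^e\big(1+O(1/J)\big)&&\text{if }|e|\leq J,\\
\mu(p_0+e)&=\sigma\lambda^e\big(J+O(1)\big)&&\text{if }|e|\leq J,\\
|\ell(p_0,p_0+e)-\sigma\lambda^ee|&\leq\varepsilon\sigma\lambda^e&&\text{if }|e|\leq\sqrt J.
\end{align*}
The implied constants do not depend on $p_0$ or $e$.
\end{enumerate}
\end{lem}

\noindent The cancellations behind this lemma are already visible in the simplest case.

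\begin{ex}
Suppose that we have access to the sequences $\lambda^nn^{\alpha-j}$ for $j=0,1,2$, and to translation by $J$. Let $X=\lambda^J$ and $p=X+y$, where $|y|$ is bounded by a power of $J$. Evaluate the $j$-th sequence at $p+jJ$ and divide by $\lambda^p$. Then
\begin{align*}
p^\alpha-X(p+J)^{\alpha-1}&=X^{\alpha-1}\big(y-(\alpha-1)J+o(1)\big),\\
p^\alpha-2X(p+J)^{\alpha-1}+X^2(p+2J)^{\alpha-2}&=X^{\alpha-1}\big(-2J+o(1)\big).
\end{align*}
The first combination gives $\ell$, and the second gives $\mu$. In general we need longer combinations to remove the lower order terms of the expansion.
\end{ex}

\subsection{Choosing the combinations}
Let $\nu$ be a common denominator of the exponents of all the $g_\omega$, and let the integer $B\geq1$ exceed all their degrees in $\log x$. Put $\mathcal S=\frac1\nu\Z\cap[\alpha-2,\alpha]$. For a finitely supported sequence $c=(c_j)_{j\in\N}$ and a $d$-th root of unity $\zeta$, let
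\[
P_{c,\zeta}(z)=\sum_jc_j\zeta^j(z)_j.
\]

\begin{lem}\label{lem:interpolation}
Let $s_0\in\mathcal S$ and $a\in\Q$. There is a finitely supported rational sequence $c$ such that $P_{c,1}(s_0)=a$, and $P_{c,\zeta}$ vanishes to order at least $B$ at $s$ whenever $\zeta^d=1$, $s\in\mathcal S$ and $(\zeta,s)\neq(1,s_0)$.
\end{lem}

\begin{proof}
The sequence $j\mapsto\zeta^j(d/ds)^i(s)_j$ has exponential generating function $(1+\zeta w)^s\log^i(1+\zeta w)$. For $s\in\mathcal S$ and $i<B$ these functions are linearly independent. Indeed, since $s<0$, a nontrivial combination of those with a given $\zeta$ is unbounded as $w\to-1/\zeta$, while the others stay bounded. So the linear forms $c\mapsto P^{(i)}_{c,\zeta}(s)$ are independent, and our system has a solution over the $d$-th cyclotomic field. The Galois group permutes the equations. Averaging the conjugates of a solution gives a rational one.
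\end{proof}

\noindent Let $c'$ be given by Lemma \ref{lem:interpolation} for $s_0=\alpha-1$ and $a=1/\alpha$. Let $c''$ be given by it for $s_0=\alpha-2$ and $a=-1/(\alpha(\alpha-1))$. Choose $k\geq1$ such that both are supported in $[0,k]$.

Discard the terms of each $g_\omega$ with exponent at most $\alpha-k-3$, so that $g_\omega$ becomes a function. By Lemma \ref{lem:operators} and \eqref{eq:operator}, there are definable sequences $h_0,\dots,h_k$ with
\[
h_j(n)=\lambda^n\Big(\sum_\omega\omega^ng_\omega^{(j)}(n)+O(n^{\alpha-k-2})\Big).
\]
Put $b=h_1/\alpha$. Then
\begin{equation}\label{eq:hb}
h_0(n)=\lambda^n\phi(n)\big(1+O(1/\log n)\big),\qquad b(n)=\lambda^n\frac{\phi(n)}n\big(1+O(1/\log n)\big).
\end{equation}
For a large integer $J$, write $X=\lambda^J$ and $\Delta=\phi(X)/X$. For $c\in\{c',c''\}$ and $r\in\Z/d\Z$, define the real function
\[
G_{c,r}(x)=\sum_\omega\omega^r\sum_jc_j\,\omega^{jJ}X^jg_\omega^{(j)}(x+jJ).
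\]
If $p\in[X/2,2X]$ and $p\equiv r\pmod d$, then
\begin{equation}\label{eq:FG}
\sum_jc_jh_j(p+jJ)=\lambda^p\big(G_{c,r}(p)+o(\Delta)\big).
\end{equation}

\begin{lem}\label{lem:taylor}
There are real numbers $a_r=1+O(1/J)$ and $y_r=O(J^B)$ such that, as $J\to\infty$ and uniformly for $|y|\leq J^{B+1}$,
\[
G_{c',r}(X+y)=\Delta\big(a_r(y-y_r)+o(1)\big),\qquad G_{c'',r}(X+y)=\Delta\big(J+O(1)\big).
\]
If $J\equiv1\pmod d$, then $a_r$ and $y_r$ do not depend on $r$. Moreover, there is $\eta_0>0$ such that $G'_{c',r}(x)\geq\Delta/2$ whenever $J$ is large and $|x/X-1|\leq\eta_0$.
\end{lem}

\begin{proof}
Let $\vartheta=x\,d/dx$, so that $x^jg^{(j)}=(\vartheta)_jg$. We use the identities
\[
(z)_{j+1}=z(z-1)_j,\qquad j(z-1)_j=(z-1)\big((z-1)_j-(z-2)_j\big).
\]
Fix $\omega$, and put $g=g_\omega$ and $P=P_{c,\omega^J}$. By Taylor's formula at $X$, the inner sum in $G_{c,r}(X+y)$ equals
\begin{equation}\label{eq:three}
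\Big[P(\vartheta)g+\frac yX\,\vartheta P(\vartheta-1)g+\frac JX\,\vartheta(\vartheta-1)\big(P(\vartheta-1)-P(\vartheta-2)\big)g\Big](X)+O(X^{\alpha-3/2}).
\end{equation}
The operator $P(\vartheta)$ maps $x^s\pi(\log x)$ to $x^s\tilde\pi(\log x)$, where $\tilde\pi=P(s)\pi+P'(s)\pi'+\frac12P''(s)\pi''+\cdots$. In particular, it annihilates the term of $g$ with exponent $s$ if $P$ vanishes to order $B$ at $s$. We distinguish three cases.

Suppose that $\omega^J\neq1$. Then $P(\vartheta)g$ has only exponents below $\alpha-2$, while $P(\vartheta-1)g$ and $P(\vartheta-2)g$ have only exponents below $\alpha$. So \eqref{eq:three} is $o(\Delta)$.

Suppose that $\omega^J=1$ and $c=c'$. Then $P(\vartheta)g$ has only exponents at most $\alpha-1$. So the first and third summands are $O(J^B\Delta)$, and they do not depend on $y$. Since $\alpha P(\alpha-1)=1$, the coefficient of $y$ is $\Delta(1+O(1/J))$ for $\omega=1$, and $O(\Delta/J)$ for $\omega\neq1$. Summing over the $\omega$ with $\omega^J=1$ defines $a_r$ and $y_r$. If $J\equiv1\pmod d$, only $\omega=1$ occurs.

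Suppose that $\omega^J=1$ and $c=c''$. Then $P(\vartheta)g$ has only exponents at most $\alpha-2$, and $P(\vartheta-1)g$ has only exponents below $\alpha$. So the first two summands are $o(\Delta)$. Since $-\alpha(\alpha-1)P(\alpha-2)=1$, the third is $\Delta(J+O(1))$ for $\omega=1$, and $O(\Delta)$ for $\omega\neq1$.

Finally, uniformly on $[X/2,2X]$,
\[
G'_{c',r}(x)=\Delta\Big(\sum_jc'_j(\alpha)_{j+1}(x/X)^{\alpha-j-1}+o(1)\Big).
\]
At $x=X$ the sum is $\alpha P_{c',1}(\alpha-1)=1$. The last assertion follows by continuity.
\end{proof}

\subsection{Proof of Lemma \ref{lem:window}}
Fix a rational $\eta\in(0,1/6)$ with $3\eta\leq\eta_0$ and $(1+3\eta)/(1-3\eta)<\lambda$. For a large index $p$, let $\tau(p)$ be the index $q$, if there is one, such that
\[
|b(q)-h_0(p)|<\eta h_0(p).
\]
The ratios of consecutive terms of $b$ and of $h_0$ tend to $\lambda$. So $\tau$ is a definable injective partial function. By \eqref{eq:hb}, we have $b(p+J)/h_0(p)=(1+o(1))\lambda^J/p$ when $J=\log_\lambda p+O(1)$. Hence for large $p$:
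\begin{enumerate}
\item[(a)] if $p=(1+o(1))\lambda^J$, then $\tau(p)=p+J$;
\item[(b)] if $\tau(p)=p+J$, then $|p/\lambda^J-1|<3\eta$.
\end{enumerate}
By (b) and the choice of $\eta$, if $\tau(p)=p+J$ and $\tau^k(p)$ is defined, then $\tau^j(p)=p+jJ$ for all $j\leq k$. Define
\[
E(p)=\sum_jc'_jh_j(\tau^j(p)),\qquad\mu(p)=\sum_jc''_jh_j(\tau^j(p))
\]
when $\tau^k(p)$ is defined, and let both be $0$ otherwise.

Fix an integer $D\geq2/\varepsilon$. Let $\mathcal C$ consist of the sufficiently large indices $p_0$ such that $\tau^k(p_0)$ is defined and, for some $\xi\in\frac1D\Z\cap[-1,1]$,
\begin{equation}\label{eq:center}
|E(p_0+i)-(i+\xi)b(p_0+i)|\leq b(p_0+i)/D\qquad\text{for }0\leq i<d.
\end{equation}
Take the least such $\xi$, and put $\ell(p_0,n)=E(n)-\xi b(n)$ and $J(p_0)=\tau(p_0)-p_0$. The set $\mathcal C$ and the function $\ell$ are definable, and $J(p_0)\to\infty$ by (b).

Let $p_0\in\mathcal C$ and $J=J(p_0)$, and let $r$ be the class of $p_0$. By \eqref{eq:FG} and \eqref{eq:center}, we have $G_{c',r}(p_0)=O(\Delta)$. By Lemma \ref{lem:taylor} and (b), we have $G_{c',r}(X)=O(J^B\Delta)$, and $G'_{c',r}\geq\Delta/2$ between $X$ and $p_0$. Thus $p_0-X=O(J^B)$. By (a), $\tau$ is translation by $J$ on $[p_0-J,p_0+(k+1)J]$. In particular, $p_0\pm J=\tau^{\pm1}(p_0)$.

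Put $\sigma=\lambda^{p_0}\Delta$. The estimate for $b$ follows from \eqref{eq:hb}, and the estimate for $\mu$ follows from \eqref{eq:FG} and Lemma \ref{lem:taylor}. Let $\xi_r=p_0-X-y_r$ for each class $r$. If $|e|\leq J$ and $p_0+e\equiv r$, the same two results give
\[
E(p_0+e)=\sigma\lambda^e\big(a_r(e+\xi_r)+o(1)\big).
\]
So \eqref{eq:center} implies $|\xi_r-\xi|\leq1/D+o(1)$ for every $r$. Since $a_re=e+o(1)$ for $|e|\leq\sqrt J$, the estimate for $\ell$ follows.

Finally, let $J\equiv1\pmod d$ be large and put $p_0=\lfloor X+y_0\rfloor$. By (a), $\tau$ is translation by $J$ near $p_0$, and the last displayed formula holds. All the $\xi_r$ are equal and lie in $(-1,0]$. A multiple of $1/D$ nearest to this number satisfies \eqref{eq:center}. Hence $p_0\in\mathcal C$ and $J(p_0)=J$. \qed

\section{Undecidability in the periodic case}\label{sec:periodic}

In this section we use Lemma \ref{lem:window} to code computations. Fix rational numbers $\kappa,\eta>0$ such that
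\[
(1+4\eta)/\lambda<\kappa<1-4\eta.
\]

\subsection{Reading fractional parts}
We show that a window lets us read the fractional parts of a geometric progression $t\lambda^j$, together with a shifted copy of them. Intervals $[K,n]$ below are intervals of integers.

\begin{lem}\label{lem:reading}
Let $\delta>0$. There are $D,K_0\in\N_{>0}$, a definable set $\mathcal C'$ of indices, and finite structures
\[
\mathcal A(p_0)=\big([K,n],<,2K,(Y_r)_{r\in\Z/D\Z},(Y'_r)_{r\in\Z/D\Z}\big),
\]
uniformly interpretable with the parameter $p_0\in\mathcal C'$. Here $K=K(p_0)\geq K_0$ and $n=n(p_0)\geq2K$, and the $Y_r$ and $Y'_r$ are unary predicates. Moreover, there are real numbers $t=t(p_0)$ such that the following hold.
\begin{enumerate}
\item Every $j\in[K,n]$ lies in some $Y_r$ and in some $Y'_r$.
\item If $j\in Y_r$, then $\|t\lambda^j-r/D\|\leq\delta$. If $j\in Y'_r$, then $\|t\lambda^{j-K}-r/D\|\leq\delta$.
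\item For every $K\geq K_0$ and every nonempty open interval $I\subseteq1+\lambda^{-K}(1-\eta,1+\eta)$, there are $p_0\in\mathcal C'$ with $K(p_0)=K$, $t(p_0)\in I$ and $n(p_0)$ arbitrarily large.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:window} with a rational $\varepsilon\leq\min(\delta/8,1/4)$, and fix an integer $D\geq1/\varepsilon$. We take $K_0$ sufficiently large and consider only sufficiently large $p_0\in\mathcal C$. All index variables range over $[p_0-J,p_0+J]$. Write $x\approx_\eta y$ for $|x-y|<\eta y$.

Call $p_0$ admissible if there are indices $p_0+M$ and $p_0+M-K$, with $K\geq K_0$ and $M-K\geq K_0$, such that
\begin{equation}\label{eq:admissible}
\mu(p_0)\approx_\eta b(p_0+M),\qquad\mu(p_0)-b(p_0+M)\approx_\eta b(p_0+M-K).
\end{equation}
This condition is definable, and it determines $M$ and $K$. For admissible $p_0$ put
\[
t=J\lambda^{-M},\qquad z_j=t\lambda^j.
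\]
Then $|t-1|<2\eta$, and so $K\leq M=\log_\lambda J+O(1)$.\newline

\noindent We first define translation by $K$. By \eqref{eq:admissible},
\[
|J-\lambda^M-\lambda^{M-K}|\leq\eta\lambda^{M-K}+O(1).
\]
Since $M-K\geq K_0$, every $q$ with $|q-p_0|\leq J/2$ satisfies
\begin{gather*}
\mu(q)\approx_{2\eta}b(q+M),\qquad\mu(q)-b(q+M)\approx_{2\eta}b(q+M-K),\\
\mu(q-K)\approx_{2\eta}b(q+M-K).
\end{gather*}
As $(1+2\eta)/(1-2\eta)<\lambda$, these relations determine $q+M$, $q+M-K$ and $q-K$ in turn. Thus $q\mapsto q-K$ is definable on this range, uniformly in $p_0$.\newline

\noindent Next we interpret $[K,n]$. Let $p=p_0+e$ with $1\leq e\leq M$. By Lemma \ref{lem:window},
\begin{equation}\label{eq:normalized}
\frac{b(p)}{\sigma\lambda^e}=1+o(1),\qquad\Big|\frac{\ell(p_0,p)}{\sigma\lambda^e}-e\Big|\leq\varepsilon,\qquad\frac{\mu(p+j-M)}{\sigma\lambda^e}=z_j\big(1+O(1/J)\big).
\end{equation}
The last expression is $z_j+o(1)$ when $z_j=O(M)$. Let $q(p)$ be the largest $q$ with $\kappa\mu(q)\leq\ell(p_0,p)$, and put $j(p)=q(p)-p+M$. Then
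\[
\kappa z_{j(p)}-\tfrac13<e<\kappa z_{j(p)+1}+\tfrac13.
\]
It follows that $j(p)$ is non-decreasing in $p$, and that $q(p)-p_0=O(M)$. Put $n=j(p_0+M)-1$, and let $W_j$ be the interval of all $p$ with $j(p)=j$. For $K\leq j\leq n$, the interval $W_j$ contains $p_0+e$ whenever $\kappa z_j+\frac13\leq e\leq\kappa z_{j+1}-\frac13$. Since $\kappa<1<\kappa\lambda$ and $K_0$ is large,
\begin{equation}\label{eq:block}
p_0+e\in W_j\quad\text{whenever}\quad z_j-2\leq e\leq z_j+z_{j-K}+2.
\end{equation}
The partition into the intervals $W_j$ is definable, because $j(p+1)=j(p)$ if and only if $q(p+1)=q(p)+1$. Furthermore, $z_{-1}<(1+2\eta)/\lambda<\kappa<1-2\eta<z_0$. So for $i=1,2$,
\[
j(p)\geq iK\quad\text{if and only if}\quad\mu(q(p)-iK)\geq\kappa b(p).
\]
Hence the set $\mathcal C'$ of admissible $p_0$ with $n\geq2K$ is definable. Representing $j$ by $W_j$ interprets $([K,n],<,2K)$.\newline

\noindent For $0\leq r<D$, let $Y_r$ be the set of $j\in[K,n]$ such that some $p\in W_j$ satisfies
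\[
\Big|\ell(p_0,p)+\frac rD\,b(p)-\mu(q(p))\Big|\leq2\varepsilon b(p).
\]
Define $Y''_r$ in the same way, with $\mu(q(p))+\mu(q(p)-K)$ in place of $\mu(q(p))$. By \eqref{eq:normalized}, $j\in Y_r$ implies $\|z_j-r/D\|\leq4\varepsilon$, and $j\in Y''_r$ implies $\|z_j+z_{j-K}-r/D\|\leq4\varepsilon$. Conversely, let $e+r/D$ be a multiple of $1/D$ nearest to $z_j$. By \eqref{eq:normalized} and \eqref{eq:block}, the index $p_0+e$ witnesses $j\in Y_r$. Likewise, $j$ lies in some $Y''_r$. Now (1) and (2) hold with
\[
Y'_r=\bigcup_{r'\in\Z/D\Z}Y_{r'}\cap Y''_{r+r'}.
\]

\noindent For (3), fix $t_0\in I$. For each large $M$, choose $J\equiv1\pmod d$ within $d$ of $t_0\lambda^M$, and choose $p_0\in\mathcal C$ with $J(p_0)=J$. As $M\to\infty$,
\[
\frac{\mu(p_0)}{b(p_0+M)}\to t_0,\qquad\frac{\mu(p_0)-b(p_0+M)}{b(p_0+M-K)}\to(t_0-1)\lambda^K.
\]
Both limits lie in $(1-\eta,1+\eta)$, so \eqref{eq:admissible} eventually holds. Moreover, $t\to t_0$ and $n\to\infty$.
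\end{proof}

\subsection{Prescribing fractional parts}
We cannot prescribe the fractional part of every $t\lambda^j$, since $\lambda$ may be close to $1$. Instead we write one letter every $2R$ places, and keep the $R$ places before it free of letters. A formula can then find the places that were written on purpose. The construction is of the nested interval type used for lacunary sequences by Pollington \cite{Pollington} and de Mathan \cite{deMathan}.

\begin{lem}\label{lem:writing}
Let $\Sigma$ be a finite alphabet. There are $\delta\in(0,\eta)$, an integer $R\geq1$ and real numbers $(a_x)_{x\in\Sigma}$, with $\|a_x-a_y\|\geq10\delta$ for $x\neq y$, such that the following holds. For all $j\in\N$ and $x\in\Sigma$, every open interval $I$ of length at least $\delta\lambda^{-j}$ contains an open interval of length $\delta\lambda^{-j-2R}$ whose elements $t$ satisfy
\begin{enumerate}
\item $\|t\lambda^{j+2R}-a_x\|<\delta$,
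\item $\|t\lambda^{j+2R-s}-a_y\|>4\delta$ for all $y\in\Sigma$ and $1\leq s\leq R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma=\{1,\dots,L\}$ and fix an irrational number $a$. For small $\delta$, put $a_x=a+10\delta x$ and $\delta'=30L\delta$, and let $R$ be least with $\delta\lambda^R\geq2$. The interval $\lambda^{j+2R}I$ has length at least $2\lambda^R$. So it contains the interval of length $\delta$ centered at $m+a_x$ for $N\geq\lambda^R$ consecutive integers $m$. Call such an $m$ $s$-bad if
\[
\|(m+a)\lambda^{-s}-a\|\leq\delta'.
\]
If $m$ is not $s$-bad for any $s\in\{1,\dots,R\}$, the corresponding subinterval of $I$ satisfies (1) and (2). It remains to find such an $m$.

The points $(m+a)\lambda^{-s}$ have spacing $\lambda^{-s}$. They meet at most $N\lambda^{-s}+2\leq3N\lambda^{-s}$ integer translates of $[a-\delta',a+\delta']$, and each translate contains at most $2\delta'\lambda^s+1$ of them. So the proportion of $s$-bad integers is at most $6\delta'+3\lambda^{-s}$. Choose $s_0$, depending only on $\lambda$, with $3\sum_{s>s_0}\lambda^{-s}<1/2$. The $s$ with $s_0<s\leq R$ together exclude a proportion of at most $6\delta'R+1/2$, and $\delta'R\to0$ as $\delta\to0$.

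Now fix $s\leq s_0$. If $\lambda^{-s}$ is irrational, then the rotation by $\lambda^{-s}$ equidistributes uniformly in the starting point. So the proportion of $s$-bad integers tends to $0$ with $\delta$, uniformly in $I$, $j$ and $x$. If $\lambda^{-s}$ is rational with denominator $h$, then $(m+a)\lambda^{-s}-a\in\frac1h\Z+a(\lambda^{-s}-1)$. This set has positive distance from $\Z$, so no $m$ is $s$-bad when $\delta$ is small. Hence a suitable $m$ exists for every sufficiently small $\delta$.
\end{proof}

\subsection{Coding the halting problem}
Fix a Turing machine whose halting set is undecidable. We may assume that its tape is infinite only to the right, that it never moves off the left end, and that its initial state is not halting. Let $\Sigma$ consist of the tape symbols, the pairs of a state and a tape symbol, and a wall symbol $\#$. Write $\square$ for the blank. A letter is \textbf{halting} if it contains a halting state. Let $F:\Sigma^3\to\Sigma$ compute the next content of a tape square from its present content and that of its two neighbors. Walls never change, and a head that moves onto a wall disappears.

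Let $\mathbf c\in\Sigma^*$ be the initial configuration on some input. For $w\geq|\mathbf c|+2$, define an infinite word by
\begin{equation}\label{eq:run}
x_0\cdots x_w=\#\,\mathbf c\,\square\cdots\square\,\#,\qquad x_i=F(x_{i-w-1},x_{i-w},x_{i-w+1})\quad\text{for }i>w.
\end{equation}
It lists the successive configurations, separated by walls, for as long as the head stays on the first $w-1$ squares. If it contains a halting letter for some $w$, the machine halts. If the machine halts, it contains a halting letter for all large $w$.

\begin{proof}[Proof of Theorem B in the periodic case]
Take $\delta$, $R$ and $(a_x)$ from Lemma \ref{lem:writing}, and apply Lemma \ref{lem:reading} with this $\delta$. In $\mathcal A(p_0)$, say that $j$ \textbf{shows} $x\in\Sigma$ if $j\in Y_r$ for some $r$ with $\|r/D-a_x\|\leq2\delta$. Say that $j$ \textbf{recalls} $x$ if the same holds with $Y'_r$. Then
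\begin{align*}
\|t\lambda^j-a_x\|<\delta\quad&\Longrightarrow\quad j\text{ shows }x\quad\Longrightarrow\quad\|t\lambda^j-a_x\|\leq3\delta,\\
\|t\lambda^{j-K}-a_x\|<\delta\quad&\Longrightarrow\quad j\text{ recalls }x\quad\Longrightarrow\quad\|t\lambda^{j-K}-a_x\|\leq3\delta.
\end{align*}
So each $j$ shows at most one letter, and
\begin{equation}\label{eq:consistent}
\text{if $j-K$ shows $x$ and $j$ recalls $y$, then $x=y$.}
\end{equation}
Call $j\geq K+R$ a \textbf{cell} if $j$ shows a letter and none of $j-R,\dots,j-1$ does. Let $\psi_{\mathbf c}$ be the sentence about $\mathcal A(p_0)$ stating that there is $j^*$ such that:
\begin{enumerate}
\item[(a)] $K+2R$, $2K+2R$ and $j^*$ are cells, $2K+2R\leq j^*\leq n-2R$, and the next cell after each cell $j\in[K+2R,j^*)$ is $j+2R$;
\item[(b)] the letters shown by the cells in $[K+2R,2K+2R]$ spell $\#\,\mathbf c\,\square\cdots\square\,\#$, with at least one $\square$ after $\mathbf c$;
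\item[(c)] for each cell $j\in(2K+2R,j^*]$ there are letters $x,y,z$, recalled by $j-2R$, $j$ and $j+2R$ respectively, such that $j$ shows $F(x,y,z)$;
\item[(d)] $j^*$ shows a halting letter.
\end{enumerate}
This is first-order, since $K$ and $n$ are the endpoints of the order, $2K$ is named, and $R$ is fixed. Let $\varphi_{\mathbf c}$ be the sentence about $\mathcal M_{v'}$ saying that $\mathcal A(p_0)\models\psi_{\mathbf c}$ for some $p_0\in\mathcal C'$. Only (b) depends on the input, so $\varphi_{\mathbf c}$ is computable from $\mathbf c$. We show that it holds if and only if the machine halts.\newline

\noindent Suppose that $\mathcal A(p_0)\models\psi_{\mathbf c}$. By (a), the cells in $[K+2R,j^*]$ are the numbers $j_i=K+2R(i+1)$ for $0\leq i\leq N$, for some $N$. Since $2K+2R$ is one of them, $K=2Rw$ for some $w\leq N$. Let $x_i$ be the letter shown by $j_i$. We have $j_i-K=j_{i-w}$. So by (b), (c) and \eqref{eq:consistent}, the word $x_0\cdots x_N$ satisfies \eqref{eq:run}. By (d), the machine halts.\newline

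\noindent Now suppose that the machine halts. Choose $w$ such that $K=2Rw\geq K_0$ and the word \eqref{eq:run} contains a halting letter $x_N$. Then $N>w$. Define $j_i$ as above. The interval $1+\lambda^{-K}(1-\eta,1+\eta)$ has length greater than $\delta\lambda^{-K}$. Starting from it with $j=K$, apply Lemma \ref{lem:writing} successively to $x_0,\dots,x_N$. We obtain a nonempty open interval $I$ such that for all $t\in I$ and $i\leq N$,
\[
\|t\lambda^{j_i}-a_{x_i}\|<\delta,\qquad\|t\lambda^{j_i-s}-a_y\|>4\delta\quad\text{for }y\in\Sigma,\ 1\leq s\leq R.
\]
By Lemma \ref{lem:reading}(3), there is $p_0\in\mathcal C'$ with this $K$, with $t\in I$ and with $n\geq j_N+2R$. In $\mathcal A(p_0)$, each $j_i$ is a cell and shows $x_i$. There are no other cells between $j_i$ and $j_{i+1}$: the elements of $(j_i,j_i+R]$ are too close to $j_i$, and the others show no letter. Also, $j_i+K$ recalls $x_i$ whenever $j_i+K\leq n$. Thus (a)--(d) hold with $j^*=j_N$.

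Hence $\FO(\mathcal M_{v'})$ is undecidable. By Lemma \ref{lem:normal}, so is $\FO(\mathcal M_u)$.
\end{proof}

\section{Conclusion and open questions}

\subsection{Sequences that are not increasing}
Theorem B needs no monotonicity. Since $\mathcal M_u$ is interpretable once $u$ is added as a function on $\N\subseteq\Z$, we obtain the following.

\begin{prop}
Let $u$ be as in Theorem B. Then $\FO(\Z,<,+,n\mapsto u_n)$ is undecidable.
\end{prop}

\noindent For value sets, our proof does need monotonicity. When $u$ oscillates, we do not know how to recover the order of the indices from the values.

\begin{ques}
Let $u$ be as in Theorem B, and suppose that $U=\{u_n:n\in\N\}\cap\N$ is infinite. When is $\FO(\N,+,U)$ undecidable?
\end{ques}

\noindent Some condition is needed. The sequence that alternates between $2^n$ and $-C_n$ is holonomic, and its non-negative values are the powers of two.

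\subsection{Other holonomic sequences}
Theorem A says nothing about linear recurrence sequences. Both decidable and undecidable theories occur among them \cite{Semenov,KNO}. It also says nothing about holonomic sequences of superexponential growth. If $u_{n+1}/u_n\to\infty$, then $u$ is sparse, and the difficulty in applying Fact \ref{fact:semenov} lies in the residues of $u_n$ modulo fixed integers. It would be interesting to know which of these sequences give decidable theories.

\subsection{The independence property}
In the aperiodic case we defined all finite binary relations uniformly, so $\mathcal M_u$ has the independence property. In the periodic case we defined only finite words, together with shifted copies of them. The shift itself was never defined on the positions of the words. So our argument leaves the following open.

\begin{ques}
Let $U$ be the set of Catalan numbers. Does $\FO(\N,+,U)$ have the independence property?
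\end{ques}

\end{document}
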